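\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[A renormalization group approach to 3D Yang--Mills dynamic]{A renormalization group approach to 3D Yang--Mills Langevin dynamic. \\ A short proof of the stochastic estimates for the model}
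\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self--contained proof of Sevostyanov's stochastic estimates for the multi--index model of the 3D Yang--Mills Langevin equation. At every scale we write the recentered model as the Wilsonian effective force evaluated at a function which is smooth at that scale. The effective force is a sum of local increments, and their fluctuations are summed by a square root cancellation which follows from the Gaussian Poincar\'e inequality. The proof uses no reconstruction theorem, no recentering of Malliavin derivatives, no cumulants and no diagrams. The estimates are obtained for all multi--indices on an arbitrary bounded range of scales. Convergence of the models, with a rate, follows from them by polynomial interpolation.
\end{abstract}

\keywords{Stochastic differential equation, Yang--Mills field, regularity structures, renormalization group}

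\maketitle

\tableofcontents

\section{Introduction}

\subsection{The 3D Euclidean Yang--Mills measure and the Langevin equation}

Let $\mathtt K$ be a compact simple Lie group with Lie algebra $\kk$. Stochastic quantization seeks the Euclidean Yang--Mills measure on $\R^3$ as the equilibrium of a noisy gradient flow on $\kk$--valued one--forms $A$. With a mass term and the DeTurck--Zwanziger term included, the regularized flow is
\begin{equation}\label{lang}
(\partial_0-\Delta+m^2)A_i=g\sum_{j=1}^3\big[A_j,\,2\partial_jA_i-\partial_iA_j+g[A_j,A_i]\big]+cA_i+\xi_i^\rho .
\end{equation}
Here $x_0$ is time, $g$ is the coupling constant, $\xi^\rho$ is white noise mollified at scale $\rho$, and $c=\sum_{k=1}^4c_kg^k$ is a counterterm.

In Hairer's theory of regularity structures \cite{H} the limit $\rho\to0$ in such an equation is controlled by a model, a family of polynomials in the noise recentered at each point of space--time. For $m=0$ on the torus, local solutions were constructed in \cite{CCHS} from a model indexed by trees. Sevostyanov \cite{Sev}, motivated by canonical quantization, associated to (\ref{lang}) a model indexed by multi--indices. The main result of that paper, \cite[Theorem 4.3.1]{Sev}, bounds the moments of this model uniformly in $\rho$ when the $c_k$ are fixed by a BPHZ condition. Our aim is to give a simpler proof of this theorem. We also recover the Cauchy property \cite[Theorem 5.1.1]{Sev}. The almost sure bounds of \cite[Section 6]{Sev} are deduced there from these two results, and we do not revisit them.

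\subsection{Known proofs of stochastic estimates and the effective force}

There are three main routes to estimates of this kind (see the review \cite{BH2}). The first is the analysis of Feynman diagrams by Chandra and Hairer \cite{CH}.

The second is the induction based on the spectral gap inequality, due to Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT}. It is presented in \cite{BOT} and followed in \cite{Sev}. Its core is a local expansion of the Malliavin derivative of the recentered model, to which $L_2$--based reconstruction and Schauder theorems are applied. Hairer and Steele \cite{HS} streamlined this step by means of pointed modelled distributions, and Bailleul and Hoshino \cite{BH} by means of regularity--integrability structures. Bruned and Minguella \cite{BM2} showed that these proofs all rest on versions of one auxiliary recentering map ${\rm d}\G$.

The third route is the renormalization group. It estimates, in place of a model, the effective force $F_\lambda$, which is the right hand side of the equation after distances below $\lambda$ have been integrated out. Kupiainen \cite{Ku} used a discrete recursion in $\lambda$ and computed the covariances of the leading terms (see \cite{FG} for a hierarchical version). Duch \cite{D1,D2,D3}, following Polchinski \cite{Po}, treated all orders. In Duch's method the coefficients of $F_\lambda$ are localized, the joint cumulants of the localized coefficients are bounded by a further system of flow equations, and the full coefficients are recovered by a Kolmogorov argument and Taylor expansions. The resulting renormalization was identified with the BPHZ one in \cite{BM1}.

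Our proof rests on two observations. Let $K_\lambda$ be the part of the heat kernel supported at distances at most $\lambda$.

(a) The recentered maps satisfy $\Pi_x^-=F_\lambda(\Pi_x-K_\lambda*\Pi_x^-)$, and the argument of $F_\lambda$ here is smooth at scale $\lambda$. So a bound for $F_\lambda$, which has no base point, gives a bound for $\Pi_x^-$, in the same way for positive and for negative homogeneities.

(b) The increment $F_\lambda-F_{\lambda/2}$ is bounded in the first Malliavin--Sobolev norm by H\"older's inequality and the Leibniz rule, and it is local at scale $\lambda$. When it is averaged over a larger region, the derivatives coming from distant cells have disjoint supports. Its fluctuation therefore decreases by the square root of the number of cells, which is enough to sum over scales.

Compared with the second route, this removes the map ${\rm d}\G$, its continuity estimates, the reconstruction theorem and the $L_2$--based Schauder theory. The structure group plays no role in the main induction. Compared with the third route, one short lemma replaces the cumulants and the localization of random coefficients. No result from either theory is used without proof.

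Several ingredients are borrowed. The recursion (\ref{flow}) is Kupiainen's. The expansion of $F_\lambda$, the order of the induction over its coefficients, the direction in which each term is summed over scales, and the insight that only expectations need renormalization come from Duch's work. The identity in (a) is a formal series version of the effective equation of \cite{Ku,D2}. The use of a Poincar\'e inequality for models and the three--point argument come from \cite{LOTT}, and the dyadic integration argument from \cite{H}. A square root gain as in (b) also underlies stochastic sewing and stochastic reconstruction \cite{Le,Ke}. As far as we know, the use of (a) to estimate a model, and of (b) to estimate the effective force, is new.

The paper is arranged as follows. Section \ref{model} defines the smooth model. Section \ref{tools} contains three elementary lemmas. In Section \ref{est} we state and prove the main result, Theorem \ref{main}. Section \ref{conv} deduces convergence from it.

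\section{The model for the Langevin equation with a smooth noise}\label{model}

This section recalls the model of \cite{Sev} and verifies the few algebraic facts about it that we need.

\subsection{Scaling, the kernel and symmetries}

For $x=(x_0,\bar x)\in\R\times\R^3$, $\n\in\N^4$ and $\lambda>0$ put
$$
|x|=(x_0^2+x_1^4+x_2^4+x_3^4)^{\frac14},\quad |\n|=2n_0+n_1+n_2+n_3,\quad R_\lambda x=(\lambda^2x_0,\lambda\bar x).
$$
Degrees of polynomials on $\R^4$ are parabolic, $d=5$, $B_R(x)$ is the closed ball of the metric $|x-y|$, and $B_R=B_R(0)$. Let $\mB^r$ be the set of smooth functions $\varphi$ supported in $B_1$ with $|\partial^\n\varphi|\le1$ for $|\n|\le r$. We write
$$
\varphi^\lambda_x(y)=\lambda^{-d}\varphi(R_{1/\lambda}(x-y)),\quad f(\varphi)=\int f\varphi,\quad \mT^a_xf(y)=\sum_{|\n|<a}\partial^\n f(x)\frac{(y-x)^\n}{\n!}.
$$
A scalar function is called symmetric if it is invariant under all permutations and sign changes of $x_1,x_2,x_3$.

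Let $V=\kk\otimes\R^3$, with the Euclidean structure given by minus the Killing form, and $C^\infty(V)=C^\infty(\R^4,V)$. Let $\xi$ be $V$--valued white noise and $\xi^\rho(x)=\xi(\eta^\rho_x)$, where $\eta\geq0$ is a symmetric Schwartz function with integral one. The kernel $K$ is the Green function of $\partial_0-\Delta+m^2$ multiplied by a smooth symmetric cutoff supported in $B_1$. Thus $K$ is symmetric, supported in $B_1$, smooth away from the origin, and
\begin{equation}\label{Kbound}
|\partial^\n K(x)|\le C_\n|x|^{-3-|\n|}.
\end{equation}

For $\zeta\in C^\infty(V)$ and real numbers $c_1,\dots,c_4$ define
$$
\mN(u)=\zeta+g\A(u,u)+g^2\mC(u,u,u)+\sum_{k=1}^4c_kg^ku,
$$
$$
\A(u,v)_i=\sum_j[u_j,2\partial_jv_i-\partial_iv_j],\qquad \mC(u,v,w)_i=\sum_j[u_j,[v_j,w_i]].
$$
For $\zeta=\xi^\rho$ this is the right hand side of (\ref{lang}).

Let $\Theta$ be the group of transformations $u\mapsto({\rm Ad}\,h\otimes O)u(x_0,O^{-1}\bar x)$, where $h\in\mathtt K$ and $O$ is a signed permutation matrix. They commute with $\A$, $\mC$, $\mT_0^a$ and convolutions with symmetric kernels, and they preserve the law of $\xi^\rho$. We shall mostly use the inversion $\iota\in\Theta$,
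$$
(\iota u)(x_0,\bar x)=-u(x_0,-\bar x).
$$

\subsection{Multi--indices and recentered maps}

Fix an irrational $\e\in(0,\frac1{100}]$ and put $\alpha=-\frac12-\e$. A multi--index is a finitely supported function $\beta:\{\bg\}\sqcup\N^4\to\N$. The unit multi--indices are denoted by $\delta_\bg$, $\delta_\n$. Put
$$
[\beta]=\beta(\bg)-\sum_\n\beta(\n),\qquad s(\beta)=\sum_\n(1+|\n|)\beta(\n),
$$
\begin{equation}\label{hom}
|\beta|=\alpha+(1+\alpha)\beta(\bg)+\sum_\n(|\n|-\alpha)\beta(\n)=(1+\alpha)([\beta]+1)+s(\beta)-1.
\end{equation}
The function $|\cdot|-\alpha$ is additive and non--negative, and its sublevel sets are finite. If $[\beta]\geq0$ then $|\beta|$ is irrational. Let $\M_{pp}=\{\delta_\n:\n\in\N^4\}$ and $\M_{\ge0}=\{\beta:[\beta]\ge0\}$. Let $\M'$ consist of $\M_{\geq0}$ and of all $\delta_\bg+\delta_\n+\delta_{\n'}$ and $2\delta_\bg+\delta_\n+\delta_{\n'}+\delta_{\n''}$, and put $\M=\M'\cup\M_{pp}$.

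We use formal power series in $g$ and in the coordinates of variables $z_\n\in V$, $\n\in\N^4$. The component $U_\beta$ of a series $U$ is its part of degree $\beta(\bg)$ in $g$ and of degree $\beta(\n)$ in each $z_\n$. For $V$--valued $U$ it lies in a finite--dimensional space, denoted by ${\rm Hom}(W_\beta,V)$ in \cite{Sev}, on which we fix any norm. The recentered maps are the series $\Pi_x$, $\Pi_x^-$ with coefficients in $C^\infty(V)$ given by
\begin{equation}\label{defPi}
\begin{gathered}
\Pi_x^-=\mN(\Pi_x),\qquad \Pi_{x\delta_\n}(y)=(y-x)^\n z_\n,\\
\Pi_{x\beta}=(1-\mT_x^{|\beta|})(K*\Pi^-_{x\beta})\quad\text{for }\beta\notin\M_{pp}.
\end{gathered}
\end{equation}
Since $\mN(u)-\zeta$ is divisible by $g$, this is a recursion over $\beta(\bg)$.

\begin{lemma}\label{pop}
Let $[\beta]<0$. Then $\Pi^-_{x\beta}(y)$ is a homogeneous polynomial in $y-x$ of degree $|\beta|-2$, independent of $\zeta$ and of the $c_k$. It vanishes unless $\beta\in\M'$, and $\Pi_{x\beta}=0$ unless $\beta\in\M_{pp}$.
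\end{lemma}

\begin{proof}
By induction over $\beta(\bg)$, each non--zero factor $\Pi_{x\beta_i}$ in $\mN(\Pi_x)_\beta$ has $[\beta_i]\ge-1$, with equality only if $\beta_i\in\M_{pp}$. As $[\,\cdot\,]$ is additive, only the terms $g\A$ and $g^2\mC$ with all $\beta_i\in\M_{pp}$ can contribute. This gives the claims on $\Pi^-_{x\beta}$. Convolution with $K$ does not raise the degree of a polynomial, so $1-\mT_x^{|\beta|}$ annihilates $K*\Pi^-_{x\beta}$.
\end{proof}

\subsection{Structure group maps}

By a substitution $\G^*$ we mean a change of variables $g\mapsto g$, $z_\n\mapsto Z_\n$, where the $Z_\n$ are $V$--valued series without constant term and, for each $\beta$, only finitely many components $Z_{\n\beta}$ are non--zero. Its blocks $\G^\gamma_\beta$ are defined by $(\G^*U)_\beta=\sum_\gamma U_\gamma\G^\gamma_\beta$. If $\gamma=l\delta_\bg+\delta_{\n_1}+\dots+\delta_{\n_j}$, the entries of $\G^\gamma_\beta$ are fixed linear combinations of entries of the products
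\begin{equation}\label{prod}
Z_{\n_1\beta_1}\otimes\dots\otimes Z_{\n_j\beta_j},\qquad l\delta_\bg+\beta_1+\dots+\beta_j=\beta .
\end{equation}
For these products additivity gives
\begin{equation}\label{add}
\sum_i(|\beta_i|-|\n_i|)=|\beta|-|\gamma|,\qquad\sum_i([\beta_i]+1)=[\beta]-[\gamma].
\end{equation}

\begin{lemma}\label{Gamma}
For $x,y\in\R^4$ there is a unique substitution with $\G_{xy}^*\Pi_x=\Pi_y$. It satisfies $\G_{xy}^*\Pi^-_x=\Pi^-_y$ and $Z_{\n\delta_\m}=\binom{\m}{\n}(x-y)^{\m-\n}z_\m$. For $\beta\notin\M_{pp}$ one has $Z_{\n\beta}=0$ unless $[\beta]\ge0$ and $|\n|<|\beta|$.
\end{lemma}

\begin{proof}
By Lemma \ref{pop} the $\beta$--component of $\G_{xy}^*\Pi_x=\Pi_y$ reads
\begin{equation}\label{three}
\sum_\n(\,\cdot-x)^\n Z_{\n\beta}=\Pi_{y\beta}-\sum_{\gamma\in\M'}\Pi_{x\gamma}(\G_{xy})^\gamma_\beta .
\end{equation}
Every non--zero $\gamma\in\M'$ has $\gamma(\bg)\geq1$, so the right hand side involves only $Z_{\n\beta'}$ with $\beta'(\bg)<\beta(\bg)$. Suppose that these have been found and have the stated properties. By (\ref{add}) only $\gamma$ with $|\gamma|\le|\beta|$ and $[\gamma]\le[\beta]$ contribute. Substitutions commute with $\mN$, and $\mN(U)_\beta$ involves only components of $U$ of lower order in $g$. Hence $\Pi^-_{y\beta}=\sum_{\gamma\in\M'}\Pi^-_{x\gamma}(\G_{xy})^\gamma_\beta$.

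If $[\beta]\ge0$, this identity and (\ref{defPi}) show that only Taylor polynomials survive in the right hand side of (\ref{three}), so it is a polynomial of degree less than $|\beta|$. If $[\beta]<0$, it equals $\Pi_{y\beta}$, which is $(\,\cdot-y)^\m z_\m$ for $\beta=\delta_\m$ and zero otherwise. In each case (\ref{three}) has a unique solution, and it has the stated form.
\end{proof}

Uniqueness gives $\G_{xy}\G_{yw}=\G_{xw}$, and (\ref{add}) shows that $(\G_{xy}-{\rm Id})^\gamma_\beta=0$ unless $|\gamma|<|\beta|$. We call $(\Pi_x,\G_{xy})$ the smooth model. In \cite[Section 2.6]{Sev} the maps $\G^*_{xy}$ are introduced through a canonical lift. They are substitutions taking $\Pi_x$ to $\Pi_y$, and so coincide with ours.

\section{Probabilistic and analytic tools}\label{tools}

Here we introduce the norm in which the induction is carried out and prove the square root cancellation for it. Then we show how to change the scale of a test function and how to insert random functions into a random operator.

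\subsection{Polynomials of the noise}

For a distribution $f$ on $\R^4$ put
$$
\|f\|_\mH=\|f\|_{L_2}+\sup_{h\ne0}|h|^{-\e}\|f(\cdot+h)-f\|_{L_2}\in[0,\infty].
$$
We call $\zeta$ an admissible noise if it is a centered Gaussian random element of $C^\infty(V)$, its law is invariant under translations and under $\Theta$, and
\begin{equation}\label{adm}
\|\zeta(f)\|_{\LL_2}\le C_0\|f\|_\mH
\end{equation}
for compactly supported $V$--valued $f\in L_2$. Here $\|X\|_{\LL_p}=(\E|X|^p)^{1/p}$. By Young's inequality $\xi^\rho$ is admissible with $C_0=1$ for every $\rho>0$. The second term in $\|\cdot\|_\mH$ is included only for the sake of Section \ref{conv}.

From now on $\zeta$ is admissible. \emph{Constants in $\lesssim$ depend on $\zeta$ only through $C_0$.} They never depend on points, on the scales $\lambda,\nu$ or on test functions. They may depend on the fixed data, on indices such as $p,k,\beta,\n$, and on an upper bound $\bar\lambda$ for the scales.

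All our random variables are continuous polynomials $X=X(\zeta)$ on $C^\infty(V)$, so they have moments of all orders. Likewise, a random function means a continuous polynomial map $C^\infty(V)\to C^\infty(V)$ evaluated at $\zeta$. The derivative $DX(\zeta)$ is the compactly supported distribution $v\mapsto\frac{d}{dt}X(\zeta+tv)|_{t=0}$. We differentiate with respect to $\zeta$, not $\xi$, so the tails of the mollifier do not spread the support of $DX$. Put
$$
\|X\|_{1,p}=\|X\|_{\LL_p}+\big\|\,\|DX\|_\mH\big\|_{\LL_p}.
$$
Vector--valued variables are treated entrywise. The Leibniz rule and H\"older's inequality give
\begin{equation}\label{holder}
\|X_1\cdots X_n\|_{1,p}\lesssim\|X_1\|_{1,np}\cdots\|X_n\|_{1,np}.
\end{equation}
If polynomials $X_n$ of bounded degree converge to $X$ for every $\zeta$, then $DX_n\to DX$ as distributions, because a directional derivative is a fixed linear combination of values along a line. Since $\|\cdot\|_\mH$ is lower semicontinuous for this convergence, Fatou's lemma gives $\|X\|_{1,p}\le\liminf\|X_n\|_{1,p}$. Thus the triangle inequality for $\|\cdot\|_{1,p}$ applies to the series and integrals below.

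\begin{lemma}\label{sqrt}
Let $X_a$ be finitely many polynomials, each depending only on the restriction of $\zeta$ to a closed ball $U_a$. Suppose that no point lies in more than $n$ of these balls. Then for $2\le p<\infty$
$$
\Big\|\sum_a(X_a-\E X_a)\Big\|_{1,p}\lesssim\Big(n\sum_a\|X_a\|_{1,p}^2\Big)^{\frac12}.
$$
\end{lemma}

\begin{proof}
Let $X=\sum_aX_a$. We first recall the Maurey--Pisier proof of the Poincar\'e inequality \cite{Pi}. Let $\zeta'$ be an independent copy of $\zeta$ and $\zeta_t=\zeta\sin t+\zeta'\cos t$. The pair $(\zeta_t,\dot\zeta_t)$ has the law of $(\zeta,\zeta')$, and
$$
X(\zeta)-X(\zeta')=\int_0^{\pi/2}\dot\zeta_t\big(DX(\zeta_t)\big)\,dt .
$$
Given $\zeta_t$, the integrand is a centered Gaussian variable with standard deviation at most $C_0\|DX(\zeta_t)\|_\mH$. By Jensen's inequality $\|X-\E X\|_{1,p}\lesssim\|\,\|DX\|_\mH\|_{\LL_p}$.

Now $DX_a$ is supported in $U_a$. At any $y$ at most $n$ of the values $DX_a(y)$ and at most $2n$ of the differences $DX_a(y+h)-DX_a(y)$ are non--zero. The Cauchy--Schwarz inequality gives $\|DX\|^2_\mH\lesssim n\sum_a\|DX_a\|_\mH^2$. It remains to apply the triangle inequality in $\LL_{p/2}$.
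\end{proof}

\subsection{Change of scale and local operators}

\begin{lemma}\label{scale}
Let $0<\nu\le\lambda$.

(i) For $\varphi\in\mB^2$ and $x\in\R^4$ one has $\varphi_x^\lambda=C(\nu/\lambda)^d\sum_a(\varphi_a)^\nu_a$, where $C$ is an absolute constant, $\varphi_a\in\mB^2$, and $a$ runs over $O((\lambda/\nu)^d)$ points of the lattice $R_\nu(\frac14\Z^4)$.

(ii) Fix $e\in\N$, $\n\in\N^4$ and $M>0$. If a random function $f$ satisfies $\lambda^{|\m|}\|\partial^\m f(y)\|_{1,p}\le1$ for $y\in B_{M\nu}(a)$ and $|\m|\le|\n|+2e$, then for these $y$
$$
\nu^{|\n|}\|\partial^\n(f-\mT_a^ef)(y)\|_{1,p}\lesssim(\nu/\lambda)^e .
$$
\end{lemma}

\begin{proof}
(i) Multiply $\varphi^\lambda_x$ by a smooth partition of unity formed by the lattice translates of one fixed function rescaled by $\nu$.

(ii) Expand $\partial^\n f$ at $a$ by the ordinary Taylor formula with a remainder of order $e$. This writes $\partial^\n(f-\mT^e_af)(y)$ as a finite linear combination of monomials $(y-a)^\m$ times averages of $\partial^{\n+\m}f$ on the segment $[a,y]$, with $|\n|+|\m|\ge e$ and $|\m|\le2e$. Each term contributes $O((\nu/\lambda)^{|\n|+|\m|})$.
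\end{proof}

Consider a family $S_\lambda[u_1,\dots,u_j]\in C^\infty(V)$, $\lambda>0$, which is multilinear in $u_i\in C^\infty(V)$, polynomial in $\zeta$, and jointly continuous in these variables. The case $j=0$ is allowed. We call the family \emph{local} if, for a fixed $L$, its value at $y$ depends only on the restrictions of $\zeta,u_1,\dots,u_j$ to $B_{L\lambda}(y)$.

Let $\mU^r_\lambda$ be the set of deterministic $u\in C^\infty(V)$ with $\lambda^{|\n|}|\partial^\n u|\le1$ on $\R^4$ for $|\n|\le r$. Note that $\mU^r_\lambda\subset\mU^r_\nu$ for $\nu\le\lambda$. We say that $S_\lambda$ \emph{has order} $\sigma$ if there is $r$ such that, for all $p<\infty$ and $\bar\lambda<\infty$,
\begin{equation}\label{order}
\|S_\lambda[u_1,\dots,u_j](\varphi^\lambda_x)\|_{1,p}\lesssim\lambda^\sigma,\qquad \lambda\le\bar\lambda,\ x\in\R^4,\ \varphi\in\mB^2,\ u_i\in\mU^r_\lambda .
\end{equation}
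The next lemma extends this bound to random arguments at the cost of more derivatives. Put
$$
\|u\|_{p,r;x,\lambda}=\max_{|\n|\le r}\ \sup_{y\in B_{r\lambda}(x)}\lambda^{|\n|}\|\partial^\n u(y)\|_{1,p}.
$$

\begin{lemma}\label{random}
If $S_\lambda$ is local and has order $\sigma$, there is $r$ such that for all random functions $u_i$, and $p,\lambda,x,\varphi$ as in (\ref{order}),
$$
\|S_\lambda[u_1,\dots,u_j](\varphi_x^\lambda)\|_{1,p}\lesssim\lambda^\sigma\prod_{i=1}^j\|u_i\|_{(j+1)p,r;x,\lambda}.
$$
\end{lemma}

\begin{proof}
Let (\ref{order}) hold with $r_0$. Fix a smooth $\theta$ equal to $1$ on $B_{L+1}$ and supported inside a cube $Q$. Expand
$$
\theta(w)u_i(x+R_\lambda w)=\sum_q\hat u_{iq}e_q(w),\qquad w\in Q,
$$
in the real $V$--valued trigonometric basis $e_q$ of $Q$. Let $\langle q\rangle$ be one plus the length of the frequency of $e_q$. Integration by parts shows that, for $r$ large in terms of $r_0$ and $Q$,
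$$
\|\hat u_{iq}\|_{1,p}\lesssim\langle q\rangle^{-r_0-5}\|u_i\|_{p,r;x,\lambda}.
$$
The function $\tilde e_q(y)=e_q(R_{1/\lambda}(y-x))$ belongs to $C\langle q\rangle^{r_0}\mU_\lambda^{r_0}$. For each $\zeta$ the series $\sum_q\hat u_{iq}\tilde e_q$ converges in $C^\infty(V)$, and its sum equals $u_i$ on $B_{(L+1)\lambda}(x)$. By locality
$$
S_\lambda[u_1,\dots,u_j](\varphi^\lambda_x)=\sum_{q_1,\dots,q_j}\hat u_{1q_1}\cdots\hat u_{jq_j}\,S_\lambda[\tilde e_{q_1},\dots,\tilde e_{q_j}](\varphi^\lambda_x).
$$
Now use (\ref{holder}), (\ref{order}) and $\sum_q\langle q\rangle^{-5}<\infty$.
\end{proof}

\section{Stochastic estimates}\label{est}

In this section we fix the counterterm, state the main theorem and prove it by induction over the power of the coupling constant.

\subsection{The BPHZ condition}

Fix arbitrary symmetric functions $\psi_\beta\in C_0^\infty(\R^4)$ with non--zero integrals, for $\beta\in\M'$, $|\beta|<2$. The generalized BPHZ condition is
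\begin{equation}\label{BPHZ}
\E\Pi^-_{0\beta}(\psi_\beta)=0,\qquad\beta\in\M',\ |\beta|<2 .
\end{equation}
The following is a condensed form of the symmetry argument of \cite[Section 4.1]{Sev}.

\begin{lemma}\label{const}
There are unique $c_1,\dots,c_4\in\R$ for which (\ref{BPHZ}) holds.
\end{lemma}

\begin{proof}
The recursion (\ref{defPi}) with $x=0$ commutes with $\Theta$ if $\Theta$ acts on $\zeta$, and on the $z_\n$ through its action on $\sum_\n y^\n z_\n$. The inversion sends $z_\n$ to $(-1)^{1+|\n|}z_\n$. Hence $-\E\Pi^-_{0\beta}(\psi_\beta)=(-1)^{s(\beta)}\E\Pi^-_{0\beta}(\psi_\beta)$, and (\ref{BPHZ}) is automatic for even $s(\beta)$. By (\ref{hom}) we have $s(\beta)<3$ in (\ref{BPHZ}). So only $s(\beta)=1$ is left, that is, $\beta=k\delta_\bg+\delta_{\bf0}$ with $1\le k\le4$.

For such $\beta$ the expectation is $g^k$ times a linear map of $z_{\bf0}\in V$ into $V$, which commutes with ${\rm Ad}\,\mathtt K$ and with signed permutations. The representations of these groups on $\kk$ and on $\R^3$ are absolutely irreducible, so this map is a real scalar. By (\ref{defPi}) the scalar is $c_k\int\psi_\beta$ plus a polynomial in $c_1,\dots,c_{k-1}$. This determines $c_1,\dots,c_4$ in turn.
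\end{proof}

\subsection{Statement of the main theorem}

\begin{theorem}\label{main}
Let $\zeta$ be an admissible noise and $(\Pi_x,\G_{xy})$ the smooth model satisfying (\ref{BPHZ}). Let $\mu,\gamma\in\M$, $1\le p<\infty$ and $0<\bar\lambda<\infty$. Then
\begin{equation}\label{estG}
\|(\G_{xy})^\gamma_\mu\|_{\LL_p}\lesssim|x-y|^{|\mu|-|\gamma|}
\end{equation}
for $0<|x-y|\le\bar\lambda$, and
\begin{align}
\|\Pi^-_{0\mu}(\varphi_x^\lambda)\|_{\LL_p}&\lesssim\lambda^{\alpha-2}(\lambda+|x|)^{|\mu|-\alpha},\label{estP-}\\
\|\Pi_{0\mu}(\varphi_x^\lambda)\|_{\LL_p}&\lesssim\lambda^{\alpha}(\lambda+|x|)^{|\mu|-\alpha}\label{estP}
\end{align}
for $\varphi\in\mB^2$, $|x|\le\bar\lambda$ and $0<\lambda\le\bar\lambda$. If $\mu\notin\M_{\geq0}$ the restrictions involving $\bar\lambda$ can be dropped.

The constants do not depend on $\lambda,\varphi,x,y$, and depend on $\zeta$ only through $C_0$. In particular, for $\zeta=\xi^\rho$ they do not depend on $\rho>0$.
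\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.3.1]{Sev}. There the test functions lie in $\mB^r\subset\mB^2$ with $r>\max\{2-\alpha,|\mu|\}$, the indices $\mu\in\M_{\geq0}$ satisfy $|\mu|_\prec:=|\mu|+\frac52([\mu]+1)<N$, and the range of scales is $\bar\lambda_0/32^k$ with $k$ depending on $\mu$. It suffices to take $\bar\lambda=\bar\lambda_0$. That theorem also asserts that $\mu\in\M$, $|\mu|\le2$ implies $|\mu|_\prec<17$. Indeed, (\ref{hom}) gives $[\mu]+1\le6$, and $|\mu|\neq2$ if $[\mu]\geq0$.
\end{remark}

\subsection{The effective force and the base case}

Fix a smooth symmetric $\chi$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put
$$
K_\lambda(x)=K(x)\chi(R_{1/\lambda}x),\qquad G_\lambda=K_\lambda-K_{\lambda/2}.
$$
Both kernels are supported in $B_\lambda$. We have $K_\lambda=K$ for $\lambda\ge2$ and $G_\lambda=0$ for $\lambda\geq4$. By (\ref{Kbound}), $\|K_\lambda\|_{L_1}\lesssim\lambda^2$ and $|\partial^\n G_\lambda|\lesssim\lambda^{-3-|\n|}$. Consequently
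\begin{equation}\label{Gtest}
\partial^\n(G_\lambda*f)(y)=C_\n\lambda^{2-|\n|}f(\varphi^\lambda_y)
\end{equation}
for a constant $C_\n$ and some $\varphi\in\mB^2$ depending on $\n$ and $\lambda$.

For a series $u$ with coefficients in $C^\infty(V)$ the effective force $F_\lambda(u)$ is the solution of
\begin{equation}\label{defF}
F=\mN(u+K_\lambda*F).
\end{equation}
It exists and is unique, by recursion over the power of $g$. The same recursion shows that
$$
F_\lambda(u)=\sum_{k\ge0}\sum_{j=0}^{k+1}g^kF^{kj}_\lambda[u,\dots,u],\qquad F^{00}_\lambda=\zeta,\quad F^{01}_\lambda=0,
$$
where $F_\lambda^{kj}$ is $j$--linear, invariant under permutations of its arguments, and local with $L=k+1$. As $\lambda\to0$ it converges to the corresponding coefficient $F^{kj}_0$ of $F_0=\mN$, because $\|K_\lambda\|_{L_1}\to0$ and all functions involved are smooth. For fixed deterministic arguments the convergence holds for every $\zeta$ and, by domination, in expectation. We need no uniformity in this limit.

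Uniqueness in (\ref{defF}) gives the two identities on which the proof is based:
\begin{gather}
F_\lambda(u)=F_{\lambda/2}\big(u+G_\lambda*F_\lambda(u)\big),\label{flow}\\
\Pi_0^-=F_\lambda(\Phi_\lambda),\qquad\text{where }\Phi_\lambda:=\Pi_0-K_\lambda*\Pi_0^-.\label{key}
\end{gather}
The $\beta$--component of (\ref{key}) is the finite sum
\begin{equation}\label{keyb}
\Pi^-_{0\beta}=\sum_{l,j}\ \sum_{l\delta_\bg+\beta_1+\dots+\beta_j=\beta}g^lF_\lambda^{lj}[\Phi_{\lambda\beta_1},\dots,\Phi_{\lambda\beta_j}].
\end{equation}
In each non--zero term $j\geq1$ forces $l\geq1$, so that $\beta_i(\bg)<\beta(\bg)$ for all $i$.

The expected order of $F^{kj}_\lambda$ is
$$
\sigma_{kj}=\alpha-2+k(1+\alpha)-j\alpha .
$$
It increases strictly in $k$ and in $j$, and
\begin{equation}\label{values}
\begin{gathered}
\sigma_{10}=-2-2\e>-\tfrac d2,\qquad\sigma_{k1}=k(\tfrac12-\e)-2,\\
\sigma_{12}=-1,\qquad\sigma_{22}=\alpha,\qquad\sigma_{23}=0 .
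\end{gathered}
\end{equation}

\begin{lemma}\label{base}
$F^{00}_\lambda$ has order $\sigma_{00}=\alpha-2$.
\end{lemma}

\begin{proof}
For $\varphi\in\mB^2$ we have $\|\varphi^\lambda_x\|_{L_2}\lesssim\lambda^{-d/2}$ and $\|\varphi^\lambda_x(\cdot+h)-\varphi_x^\lambda\|_{L_2}\lesssim\lambda^{-d/2}\min\{1,|h|/\lambda\}$. By (\ref{adm}), $\|\zeta(\varphi^\lambda_x)\|_{1,p}\lesssim\|\varphi^\lambda_x\|_\mH\lesssim\lambda^{-d/2-\e}=\lambda^{\alpha-2}$.
\end{proof}

\subsection{The inductive statement}

\begin{proposition}\label{ind}
Assume (\ref{BPHZ}). For every $k\in\N$ the following statements hold.

$({\rm F}_k)$ For every $j$ the family $F^{kj}_\lambda$ has order $\sigma_{kj}$.

$({\rm P}_k)$ For every $\beta$ with $\beta(\bg)=k$, every $\n$ and all finite $p,M,\bar\lambda$,
\begin{align}
\|\Pi^-_{0\beta}(\varphi^\lambda_y)\|_{1,p}&\lesssim\lambda^{|\beta|-2},\label{P1}\\
\|\partial^\n\Phi_{\lambda\beta}(y)\|_{1,p}&\lesssim\lambda^{|\beta|-|\n|},\label{P2}
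\end{align}
uniformly in $\lambda\le\bar\lambda$, $|y|\le M\lambda$ and $\varphi\in\mB^2$.
\end{proposition}

The statements are proved in the order $({\rm F}_0),({\rm P}_0),({\rm F}_1),({\rm P}_1),\dots$ The first is Lemma \ref{base}. Sections \ref{stepP} and \ref{stepF} derive $({\rm P}_k)$ and $({\rm F}_k)$, respectively, from the statements preceding them. Before that we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By the definition of $\Phi_\lambda$,
$$
\Pi_{0\beta}(\varphi_y^\lambda)=\Phi_{\lambda\beta}(\varphi^\lambda_y)+\int K_\lambda(h)\,\Pi^-_{0\beta}(\varphi^\lambda_{y-h})\,dh .
$$
The recursion (\ref{defPi}) commutes with translations and $\zeta$ is stationary. Hence Proposition \ref{ind} gives, for all $\beta$ and $|x-y|\le\lambda\le\bar\lambda$,
\begin{equation}\label{centred}
\|\Pi^-_{x\beta}(\varphi^\lambda_y)\|_{\LL_p}\lesssim\lambda^{|\beta|-2},\qquad\|\Pi_{x\beta}(\varphi^\lambda_y)\|_{\LL_p}\lesssim\lambda^{|\beta|}.
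\end{equation}

By (\ref{prod}), (\ref{add}) and H\"older's inequality, (\ref{estG}) follows from the bounds $\|Z_{\n\beta}\|_{\LL_p}\lesssim|x-y|^{|\beta|-|\n|}$, which we prove by induction over $\beta(\bg)$. The induction assumption gives $\|(\G_{xy})^\gamma_\beta\|_{\LL_p}\lesssim|x-y|^{|\beta|-|\gamma|}$ for $\gamma\in\M'$. Choose $\varphi\in\mB^2$ whose moment of index $\n$ is non--zero and whose other moments of degree at most $|\beta|$ vanish. Test (\ref{three}) against $\varphi^\lambda_x$ with $\lambda=|x-y|$. The left hand side becomes a fixed non--zero multiple of $\lambda^{|\n|}Z_{\n\beta}$. By (\ref{centred}) the right hand side is $O(\lambda^{|\beta|})$ in $\LL_p$. This proves (\ref{estG}).

Next, $\Pi_{0\mu}=\sum_{\alpha\le|\gamma|\le|\mu|}\Pi_{x\gamma}(\G_{x0})^\gamma_\mu$ by Lemma \ref{Gamma}. Therefore
$$
\|\Pi_{0\mu}(\varphi^\lambda_x)\|_{\LL_p}\lesssim\sum_{\alpha\le|\gamma|\le|\mu|}\lambda^{|\gamma|}|x|^{|\mu|-|\gamma|}\lesssim\lambda^\alpha(\lambda+|x|)^{|\mu|-\alpha}.
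$$
This is (\ref{estP}), and the same computation for $\Pi^-$ gives (\ref{estP-}).

Finally, let $\mu\notin\M_{\ge0}$, so that $[\mu]=-1\le[\gamma]$. By (\ref{add}) and Lemma \ref{Gamma}, all $\beta_i$ in a non--zero product (\ref{prod}) for $(\G_{xy})^\gamma_\mu$ lie in $\M_{pp}$. So this block is a fixed homogeneous polynomial in $x-y$ of degree $|\mu|-|\gamma|$. By Lemma \ref{pop}, $\Pi_{0\mu}$ and $\Pi_{0\mu}^-$ are fixed homogeneous polynomials of degrees $|\mu|$ and $|\mu|-2$. Any of these polynomials may be zero. The three estimates then hold at all scales.
\end{proof}

\subsection{The induction step for $\Pi^-_{0\beta}$ and $\Phi_{\lambda\beta}$}\label{stepP}

Assume $({\rm F}_l)$ for $l\le k$ and $({\rm P}_l)$ for $l<k$, and let $\beta(\bg)=k$.

\begin{proof}[Proof of (\ref{P1})]
Test a term of (\ref{keyb}) against $\varphi^\lambda_y$. By $({\rm F}_l)$, Lemma \ref{random} and (\ref{P2}) for the $\beta_i$, its norm is at most a constant times
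\begin{equation}\label{term}
\lambda^{\sigma_{lj}+|\beta_1|+\dots+|\beta_j|}=\lambda^{|\beta|-2},
\end{equation}
where we used the additivity of $|\cdot|-\alpha$.
\end{proof}

\begin{proof}[Proof of (\ref{P2})]
If $\beta=\delta_\m$ then $\Phi_{\lambda\beta}(y)=y^\m z_\m$. For the other $\beta$ with $[\beta]<0$ we have $\Phi_{\lambda\beta}=-K_\lambda*\Pi^-_{0\beta}$, and the claim follows from Lemma \ref{pop} and $\|K_\lambda\|_{L_1}\lesssim\lambda^2$.

Let $[\beta]\ge0$. Then $e-1<|\beta|<e$ for some $e\in\N$, and $\mT_0^{|\beta|}=\mT^e_0$. Let $\nu$ run over $2^\Z\lambda$ and put $f_\nu=G_\nu*\Pi^-_{0\beta}$, which vanishes for $\nu\geq4$. By (\ref{Gtest}) and (\ref{P1}),
$$
\|\partial^\m f_\nu(y)\|_{1,p}\lesssim\nu^{|\beta|-|\m|},\qquad|y|\le M\nu .
$$
Since $K_\lambda=\sum_{\nu\le\lambda}G_\nu$ and $K=\sum_\nu G_\nu$ in $L_1$, definition (\ref{defPi}) gives
$$
\Phi_{\lambda\beta}=\sum_{\nu>\lambda}(f_\nu-\mT^e_0f_\nu)-\sum_{\nu\le\lambda}\mT^e_0f_\nu .
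$$
Apply Lemma \ref{scale}(ii), with $\lambda$ and $\nu$ interchanged, in the first sum, and bound each Taylor coefficient in the second. For $|y|\le M\lambda$ this yields
\[
\lambda^{|\n|}\|\partial^\n\Phi_{\lambda\beta}(y)\|_{1,p}\lesssim\sum_{\nu>\lambda}\nu^{|\beta|}\Big(\frac\lambda\nu\Big)^e+\sum_{\nu\le\lambda}\nu^{|\beta|}\Big(\frac\lambda\nu\Big)^{e-1}\lesssim\lambda^{|\beta|}.\qedhere
\]
\end{proof}

\subsection{The induction step for $F^{kj}_\lambda$}\label{stepF}

Let $k\ge1$ and assume $({\rm F}_l)$ and $({\rm P}_l)$ for $l<k$. Since $F^{kj}_\lambda=0$ for $j>k+1$, we may argue by descending induction over $j$. So fix $j\le k+1$ and assume also that $F^{kj'}_\lambda$ has order $\sigma_{kj'}$ for $j'>j$. Put
$$
\sigma=\sigma_{kj},\qquad I_\lambda=F^{kj}_\lambda-F^{kj}_{\lambda/2}.
$$
With $\nu$ running over $2^\Z\lambda$ as before, we have
\begin{equation}\label{tele}
F^{kj}_\lambda=F^{kj}_0+\sum_{\nu\le\lambda}I_\nu ,
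\end{equation}
and $F_0^{kj}$ is deterministic. We estimate in turn the increments, the fluctuation of $F^{kj}_\lambda$ and its expectation.

\begin{lemma}\label{incr}
The local family $I_\lambda$ has order $\sigma$.
\end{lemma}

\begin{proof}
By (\ref{flow}), $I_\lambda[u_1,\dots,u_j]$ is a finite linear combination of expressions $F^{k_0j_0}_{\lambda/2}[w_1,\dots,w_{j_0}]$. Each $w_i$ is either one of the $u$'s, or has the form $G_\lambda*F_\lambda^{k_ij_i}[\dots]$ with $j_i$ of the $u$'s as arguments. Each $u$ is used once, $k_0+\sum k_i=k$, and at least one $w_i$ is of the second kind.

Since $j_0\ge1$ we have $k_0\ge1$, and so $k_i<k$. If $k_0=k$, all $w_i$ of the second kind equal $G_\lambda*\zeta$, and then $j_0>j$. Thus the induction assumption covers all operators which occur.

By Lemma \ref{scale}(i) with $\nu=\lambda/2$, the family $\lambda\mapsto F^{k_0j_0}_{\lambda/2}$ has order $\sigma_{k_0j_0}$. Let the $u$'s lie in $\mU_\lambda^r$ with $r$ large. By (\ref{Gtest}) an argument of the second kind satisfies $\lambda^{|\n|}\|\partial^\n w_i(y)\|_{1,p}\lesssim\lambda^{\sigma_{k_ij_i}+2}$ for all $\n$ and $y$. Lemma \ref{random} now bounds the expression with the exponent
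\[
\sigma_{k_0j_0}+\sum(\sigma_{k_ij_i}+2)=\sigma_{k_0j_0}+\sum\big(k_i(1+\alpha)-(j_i-1)\alpha\big)=\sigma_{kj},
\]
where the sums run over the arguments of the second kind.
\end{proof}

\begin{lemma}\label{fluct}
The family $F_\lambda^{kj}-\E F_\lambda^{kj}$ has order $\sigma$.
\end{lemma}

\begin{proof}
Let $u_i\in\mU^r_\lambda$ with $r$ large, $\nu\le\lambda$, and $X_\nu=I_\nu[u_1,\dots,u_j](\varphi^\lambda_x)$. By Lemma \ref{scale}(i),
$$
X_\nu=C(\nu/\lambda)^d\sum_aI_\nu[u_1,\dots,u_j]\big((\varphi_a)^\nu_a\big).
$$
There are $O((\lambda/\nu)^d)$ summands. Each has norm $O(\nu^\sigma)$ by Lemma \ref{incr}, and depends only on the restriction of $\zeta$ to $B_{(k+2)\nu}(a)$. These balls have bounded overlap, so Lemma \ref{sqrt} gives
$$
\|X_\nu-\E X_\nu\|_{1,p}\lesssim\nu^\sigma(\nu/\lambda)^{d/2}.
$$
Since $\sigma\ge\sigma_{10}>-\frac d2$, the sum over $\nu\le\lambda$ is $O(\lambda^\sigma)$. It remains to use (\ref{tele}).
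\end{proof}

The deterministic operator $\E F_\lambda^{kj}$ commutes with translations and with $\iota$. In particular it maps constants to constants. Since $\iota v=-v$ for a constant $v$,
\begin{equation}\label{even}
\E F_\lambda^{kj}[v_1,\dots,v_j]=0\quad\text{for even $j$ and constant $v_i$}.
\end{equation}
For $j=1$ define $b_\lambda\in{\rm End}(V)$ by $\E F^{k1}_\lambda[v]=b_\lambda v$. A function $P(y)=y_iv$, $i=1,2,3$, is fixed by $\iota$, so $\E F^{k1}_\lambda[P](0)=0$. By translation invariance,
\begin{equation}\label{affine}
\E F^{k1}_\lambda[P]=b_\lambda P\quad\text{for all polynomials $P$ of degree at most $1$}.
\end{equation}
The next lemma is the only place where the BPHZ condition is used.

\begin{lemma}\label{mass}
If $j=1$ then $|b_\lambda-b_{\lambda/2}|\lesssim\lambda^\sigma$ and $|b_\lambda|\lesssim\lambda^\sigma$ for $\lambda\le\bar\lambda$.
\end{lemma}

\begin{proof}
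The first bound is Lemma \ref{incr} for a constant argument. If $k\ge5$ then $b_0=0$ and $\sigma>0$, and the second bound follows by summing over $\nu\le\lambda$.

If $k\le4$ then $\sigma<0$. Since $b_\nu=b_2$ for $\nu\ge2$, summing over $\nu>\lambda$ gives $|b_\lambda-b_2|\lesssim\lambda^\sigma$. It remains to show that $|b_2|\lesssim1$. Take $\beta=k\delta_\bg+\delta_{\bf0}$ in (\ref{keyb}), with a fixed $\lambda\ge2$ such that $\psi_\beta$ is supported in $B_\lambda$. For the zero multi--index we have $\Phi_{\lambda0}=(K-K_\lambda)*\zeta=0$. Hence the only term with $l=k$ is $g^kF_\lambda^{k1}[z_{\bf0}]$. All other terms have $l<k$ and $\beta_i(\bg)<k$, so the bound (\ref{term}) applies to them. Testing against $\psi_\beta$ and using (\ref{BPHZ}) we get $|b_2\int\psi_\beta|\lesssim1$.
\end{proof}

\begin{lemma}\label{mean}
The family $\E F_\lambda^{kj}$ has order $\sigma$.
\end{lemma}

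\begin{proof}
For $j=0$ it vanishes by (\ref{even}). The operators $F^{12}_\lambda[u,u]=\A(u,u)$ and
$$
F^{23}_\lambda[u,u,u]=\mC(u,u,u)+\A(u,K_\lambda*\A(u,u))+\A(K_\lambda*\A(u,u),u)
$$
have orders $-1$ and $0$, as required, because $\A$ contains one spatial derivative and $\|K_\lambda\|_{L_1}\lesssim\lambda^2$.

In the remaining cases put $e=2$ if $j=1$, $e=1$ if $j=2$, and $e=0$ if $j\ge3$. Then $\sigma+e>0$ by (\ref{values}). Put $J_\nu=\E I_\nu$ if $j\ge2$, and $J_\nu=\E I_\nu-(b_\nu-b_{\nu/2})$ if $j=1$. In these cases $F^{kj}_0=0$ for $j\geq2$, and $F_0^{k1}=b_0$. So (\ref{tele}) gives
\begin{equation}\label{sumJ}
\E F^{kj}_\lambda=\sum_{\nu\le\lambda}J_\nu\quad(j\ge2),\qquad\E F^{k1}_\lambda=b_\lambda+\sum_{\nu\le\lambda}J_\nu .
\end{equation}
By Lemmas \ref{incr}, \ref{random} and \ref{mass} there is $r$ such that, for all deterministic $u_i$, all $a\in\R^4$ and $\varphi\in\mB^2$,
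$$
|J_\nu[u_1,\dots,u_j](\varphi^\nu_a)|\lesssim\nu^\sigma\prod_i\|u_i\|_{1,r;a,\nu}.
$$
Moreover $J_\nu[\mT^e_au_1,\dots,\mT_a^eu_j]=0$. This follows from (\ref{affine}) if $j=1$, from (\ref{even}) if $j=2$, and from $\mT^0_a=0$ if $j\geq3$.

Now let $u_i\in\mU^{r+4}_\lambda$ and $\nu\le\lambda$. Lemma \ref{scale}(ii) gives $\|u_i-\mT^e_au_i\|_{1,r;a,\nu}\lesssim(\nu/\lambda)^e$, and so by multilinearity
$$
|J_\nu[u_1,\dots,u_j](\varphi^\nu_a)|\lesssim\nu^\sigma(\nu/\lambda)^e .
$$
By Lemma \ref{scale}(i) the same bound holds with $\varphi^\lambda_x$ in place of $\varphi^\nu_a$. Since $\sigma+e>0$, its sum over $\nu\le\lambda$ is $O(\lambda^\sigma)$. The claim follows from (\ref{sumJ}) and Lemma \ref{mass}.
\end{proof}

Lemmas \ref{fluct} and \ref{mean} show that $F^{kj}_\lambda$ has order $\sigma_{kj}$. This establishes $({\rm F}_k)$, and with it Proposition \ref{ind} and Theorem \ref{main}.

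\section{Removal of the mollification}\label{conv}

Since Theorem \ref{main} is uniform over admissible noises, differences of models can be estimated without a second induction.

\subsection{The Cauchy property}

For a component $X$ of the model let $X(\rho)$ be its value for $\zeta=\xi^\rho$, with the $c_k$ fixed by (\ref{BPHZ}).

\begin{theorem}\label{cauchy}
Let $\rho,\rho'>0$. Estimates (\ref{estG}), (\ref{estP-}) and (\ref{estP}) remain true if the random variable $X$ in the left hand side is replaced by $X(\rho)-X(\rho')$ and the right hand side is multiplied by $(\max\{\rho,\rho'\})^\e$. The constants do not depend on $\rho,\rho'$. The differences vanish if $\mu\notin\M_{\geq0}$.
\end{theorem}

\begin{proof}
For $\mu\notin\M_{\geq0}$ we saw that $X$ does not depend on the noise. Put $\kappa=(\max\{\rho,\rho'\})^\e$. If $\kappa\geq1$ the claim follows from Theorem \ref{main} and the triangle inequality, so let $\kappa<1$. By Minkowski's inequality
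$$
\|(\xi^\rho-\xi)(f)\|_{\LL_2}\le\int\eta(h)\,\|f(\cdot+R_\rho h)-f\|_{L_2}\,dh\lesssim\rho^\e\|f\|_\mH .
$$
Hence the noises
$$
\zeta_\tau=\xi^\rho+\tau\kappa^{-1}(\xi^{\rho'}-\xi^\rho),\qquad0\le\tau\le1,
$$
are admissible, with $C_0$ depending only on $\eta$ and $\e$. Let $X_\tau$ be the value of $X$ for the model which is built from $\zeta_\tau$ and satisfies (\ref{BPHZ}). Then $X_0=X(\rho)$ and $X_\kappa=X(\rho')$.

The recursion in the proof of Lemma \ref{const} shows that each $c_k$ is a polynomial in $\tau$ of degree bounded in terms of $k$. By (\ref{defPi}) and (\ref{three}), $X_\tau$ is then a polynomial in $\tau$ of degree bounded in terms of $\mu$. Lagrange interpolation at fixed nodes in $[0,1]$ gives
$$
\|X_\kappa-X_0\|_{\LL_p}\lesssim\kappa\sup_{0\le\tau\le1}\|X_\tau\|_{\LL_p},
$$
and Theorem \ref{main} bounds the supremum.
\end{proof}

\subsection{The limiting model}

By Theorem \ref{cauchy} the variables $\Pi_{x\mu}(\varphi)$, $\Pi^-_{x\mu}(\varphi)$ and $(\G_{xy})^\gamma_\mu$ converge in every $\LL_p$, $p<\infty$, as $\rho\to0$. The limits satisfy the estimates of Theorem \ref{main} and the identities of Lemma \ref{Gamma}, and $\Pi^-_{x0}=\xi$, $\Pi_{x0}=K*\xi$. The space of models in \cite[Section 5.3]{Sev} is a completion with respect to the best constants in these estimates. The smooth models therefore converge in that space, which is the assertion of \cite[Theorem 5.3.3]{Sev}.

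\end{document}
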